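# Resonant braking and vortex arrest in a finite-temperature Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the rate at which a static trap ellipticity $\epsilon$ brakes the thermal cloud of a quasi-two-dimensional condensate, and the resulting lifetime of a vortex. Simulations have given a fitted spin-down time $\propto\epsilon^{-2.1}$, which has been interpreted with the theory of a Boltzmann gas. We show that the condensate changes the mechanism: of the quasiparticle orbits that enter it, only the radial ones resonate with the deformation. Their torque has a finite weak-collision limit. We obtain it in closed form and prove that it is the same for a broad class of conserving collision operators. At low temperature the spin-down rate is $3.25\,\epsilon^2\omega\,k_BT/\mu$. For weak anisotropy the vortex corotates with the cloud until the cloud holds twice the angular momentum of the condensate. Its lifetime is then given by a formula containing neither the collision rate nor the mutual-friction coefficient.

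## I. INTRODUCTION

A vortex in a trapped condensate decays by passing its angular momentum to the thermal cloud, which passes it to the trap. Fedichev and Shlyapnikov [1] treated the first step for a cloud at rest. Guéry-Odelin [2] treated the second for a Boltzmann gas with collision time $\tau_{\rm coll}$. For weak ellipticity, with $\epsilon$ defined as in Sec. II, his spin-down rate is $8\epsilon^2\omega^2\tau_{\rm coll}$. Riedl *et al.* [3] tested this theory in a Fermi gas. Zhuravlev *et al.* [4] coupled the two steps for a vortex array at $k_BT\gg\mu$, taking the cloud-trap coefficient from Ref. [2].

Wright, Bradley and Ballagh [5] simulated the arrest of a single vortex at $k_BT\approx\mu$ with a Hamiltonian classical field. They found a long stage in which the cloud rotates more slowly than the vortex, followed by a rapid expulsion. They also fitted a cloud spin-down time $\propto\epsilon^{-2.1}$, close to the Boltzmann-gas exponent. Other work has concentrated on the vortex-cloud coupling [6,7], most recently in the calculation of mutual friction by Krause and Bradley [8]. To our knowledge the cloud-trap coefficient has not been calculated for the quasiparticles of a condensate.

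Here we calculate it, including its prefactor and temperature dependence. We find that the Boltzmann-gas mechanism is exponentially suppressed for $k_BT\ll\mu$. A resonant torque takes its place, with the same exponent but no dependence on $\tau_{\rm coll}$. We then solve for the vortex lifetime.

Several ideas come from elsewhere. The quasiparticle orbits were studied in Refs. [9]. Resonant torques are familiar in galactic dynamics [10] and are closely related to Landau damping in trapped gases [11]. Collision-independent plateaus occur in plasma transport [12]. The loss of corotation is analogous to the tidal instability of binary stars [13].

Section II sets out the kinetic model, and Sec. III derives the spin-down rate. Section IV treats the vortex and compares the results with Ref. [5]. Section V concludes. The kinetic equation, its expansion to order $\epsilon^2$, and the vortex equation of motion are standard approximations. Within them, Results 1 and 2 are proved. Sections IV B and IV C contain asymptotic arguments and estimates.

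## II. FORMALISM

### A. Quasiparticle kinetic equation

We set $\hbar=m=\omega=k_B=1$ and use the trap of Ref. [5],

$$V=\tfrac12r^2+\epsilon(y^2-x^2).$$

Let $u=\mu-V$ and $e=p^2/2$. In a Thomas-Fermi condensate of radius $R=\sqrt{2\mu}$, semiclassical quasiparticles move with the Hamiltonian [9]

$$E=\sqrt{e(e+2u)}\quad(u>0),\qquad E=e-u\quad(u<0).\tag{1}$$

We assume $\mu,T\gg1$ and a small normal fraction, so that the cloud does not deform the condensate. The effect of the slow vortex flow on the orbits is neglected.

We keep a band $E_1\le E\le E_2$, with $0<E_1<\mu$ and $E_2\le\infty$. The lower limit removes modes that are not semiclassical, and may be set to zero in the final integrals. The equilibrium occupation $n(E)$ is the Bose function, or $T/E$ for a classical field with finite $E_2$.

Write the occupation as $n+w\phi$, with $w=-dn/dE$, and define

$$\langle\phi,\psi\rangle=\int w\,\phi^*\psi\,\frac{d^2r\,d^2p}{(2\pi)^2}.$$

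The linearized kinetic equation [14] is

$$\partial_t\phi+\mathcal L\phi=0,\qquad \mathcal L=\mathcal S+\nu C.\tag{2}$$

Here $\mathcal S$ is the anti-Hermitian derivative along the orbits of $E$, and $\nu$ sets the collision rate. The collision operator $C$ acts on $\mathbf p$ at each $\mathbf r$. It is Hermitian, conserves energy and momentum, and is rotationally invariant at $\epsilon=0$. We make two assumptions about it.

1. $C=\sigma-K$. The loss rate $\sigma(\mathbf r,\mathbf p)$ is rotationally invariant, positive, bounded and continuous. The gain term $K$ is bounded, and is compact at each $\mathbf r$.
2. $C\ge c(1-\Pi)$ for some $c>0$, where $\Pi$ projects at each $\mathbf r$ onto the span of $1,E,p_x,p_y$.

Quasiparticle number may or may not be conserved. The simplest example is $C=1-\Pi$.

### B. Torque on the cloud

The quantity $\Lambda=p_y\partial_xV-p_x\partial_yV$ reduces to the angular momentum $L$ at $\epsilon=0$, and $C\Lambda=0$. Since $\dot{\mathbf p}\parallel\nabla V$ and $\mathbf v=\dot{\mathbf r}\parallel\mathbf p$, we have exactly

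$$\mathcal S\Lambda=-\epsilon W,\qquad W=4v_xp_y=2(\mathbf p\cdot\mathbf v)\sin2\theta_p,\tag{3}$$

where $\theta_p$ is the direction of $\mathbf p$. Equation (1) gives $|W|\le4E$.

For a cloud rotating at $\Omega_{\rm th}$, put $\phi=\Omega_{\rm th}\Lambda+\chi$. At first order in $\epsilon$, Eq. (2) gives $\chi=\epsilon\Omega_{\rm th}\mathcal L^{-1}W$. Projecting Eq. (2) on $\Lambda$, and using $\langle W,\Lambda\rangle=0$, gives at second order

$$I\dot\Omega_{\rm th}=-\kappa\Omega_{\rm th},\qquad I=\langle L,L\rangle,\qquad\kappa=\epsilon^2q[W],\tag{4}$$

where

$$q[F]={\rm Re}\langle F,\mathcal L^{-1}F\rangle=\nu\langle\mathcal L^{-1}F,C\mathcal L^{-1}F\rangle.\tag{5}$$

These quantities are evaluated in the isotropic trap. The second form shows that $\sqrt{q}$ obeys the triangle inequality.

The function $W$ lies in the invariant subspace $\mathcal H_2$ of functions that vary as $e^{\pm2i\theta}$ under a joint rotation of $\mathbf r$ and $\mathbf p$. We work in that subspace.

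## III. RESULTS

### A. Quasiparticle orbits

Let $\ell=|L|$. Eliminating $r$ with Eq. (1) gives $(\mathbf r\cdot\mathbf p)^2=Q(e)$, where

$$Q_{\rm in}=2e^2+4\mu e-2E^2-\ell^2,\qquad Q_{\rm out}=-4e^2+4(E+\mu)e-\ell^2 .$$

At the condensate boundary $e=E$, and both equal $\rho^2\equiv\ell_c^2-\ell^2$, with $\ell_c=2\sqrt{\mu E}$. Orbits with $\ell<\ell_c$ enter the condensate, and we call them *inner*. Orbits with $\ell>\ell_c$ exist only for $E>\mu$. These *outer* orbits are closed ellipses that miss the condensate.

Hamilton's equations give

$$\dot e=-(\partial_VE)\,\mathbf r\cdot\mathbf p,\qquad \dot\theta_p=(\partial_VE)\,L/2e,$$

with $\partial_VE=-e/E$ inside and $\partial_VE=1$ outside. In one radial period $t_r$, the outside and inside passages therefore turn $\mathbf p$ by $+\ell$ and $-\ell$ times $\int de/(e\sqrt Q)$, respectively. Each integral runs from the turning point to $e=E$. For $Q=Q_2e^2+Q_1e-Q_0$, the primitive that vanishes at the turning point is

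$$Q_0^{-1/2}\arg\big(2Q_0-Q_1e+2i\sqrt{Q_0Q}\big).$$

With $s=\sqrt{2E^2+\ell^2}$, the angle $\Phi$ swept per radial period is thus given by

$$\pi-\Phi=\alpha+\frac{\ell}{s}\beta,\tag{6}$$

$$\alpha=\arg[2E(E+\mu)-\ell^2+i\ell\rho],\qquad\beta=\arg[s^2-2\mu E+is\rho].$$

Both angles lie in $(0,\pi)$ for $0<\ell<\ell_c$. The time spent inside is $2E\beta/s\le\sqrt2\pi$, and the time outside is at most $\pi$, so $t_r<8$.

Two bounds follow:

$$\pi-\Phi\ge\frac{\ell\rho}{2E(E+\mu)},\qquad\frac{\Phi}{t_r}\ge\frac{\ell}{2(E+\mu)}.\tag{7}$$

The first uses $\alpha\ge\sin\alpha$ and the fact that the complex number defining $\alpha$ has modulus $2E\sqrt{(E+\mu)^2-\ell^2}$. The second uses $|\dot\theta|=\ell\,\partial_eE/r^2$, with $\partial_eE\ge1$ and $r^2\le2(E+\mu)$.

In action-angle variables, a function in $\mathcal H_2$ is a sum of harmonics on which $\mathcal S=\pm i\omega_j$, where

$$\omega_j=2(\Phi+j\pi)/t_r,\qquad j\in\mathbb Z.\tag{8}$$

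Outer orbits have $\Phi=t_r=\pi$, so $\omega_{-1}=0$ for all of them, as in an ideal gas. By Eq. (7), inner orbits with $\ell>0$ have $0<\Phi<\pi$. **The only inner orbits resonant with a static deformation are therefore the radial ones.**

Near them, Eq. (6) gives $\pi-\Phi\simeq\pi b\ell$. With $\xi=E/\mu$ and $\beta_0=\arg(\xi-1+i\sqrt{2\xi})$,

$$b(E)=\frac1{\pi E}\left[\frac{\sqrt\xi}{1+\xi}+\frac{\beta_0}{\sqrt2}\right].\tag{9}$$

We also need the action $J=(2/\pi)\int p\,dr$, taken from the center to the turning point. Inside, $p=2\,{\rm Im}\sqrt{u+iE}$, and outside, $p=\sqrt{2(E+u)}$. Both integrals are elementary, and

$$J(E)=\frac{2\mu}{\pi}\left[(1+\xi)\arctan\sqrt\xi+\frac{\xi\beta_0}{\sqrt2}-\frac1{\sqrt2}\,{\rm artanh}\frac{\sqrt{2\xi}}{1+\xi}\right].\tag{10}$$

On a radial orbit $t_r=\pi J'$, and the time average of $\mathbf p\cdot\mathbf v$ is $J/J'$. If $\varpi$ is the orientation of the orbit, then as $\ell\to0$

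$$|\omega_{-1}|\simeq2b\ell/J',\qquad W_{-1}\to2(J/J')\sin2\varpi,\tag{11}$$

where $W_{-1}$ is the $j=-1$ harmonic of $W$.

### B. Spin-down rate

Let $P$ project onto the kernel of $\mathcal S$ in $\mathcal H_2$. Split $W=W_{\rm o}+W_{\rm i}$, with $W_{\rm o}=PW$. Then $W_{\rm o}$ is supported on the outer orbits. Let $A=\|W_{\rm o}\|^2$, and let $\eta$ be the largest fraction of its squared norm that a function in the range of $\Pi$ can have on those orbits.

**Result 1.** *For every collision operator satisfying assumptions 1 and 2, as $\nu\to0$,*

$$q[W_{\rm i}]\to q_0=\frac\pi2\int_{E_1}^{E_2}\left(-\frac{dn}{dE}\right)\frac{J(E)^2}{b(E)}\,dE,\tag{12}$$

$$\nu\,q[W_{\rm o}]\to A_C\le\frac{A}{c(1-\eta)}.\tag{13}$$

*The total satisfies $\big|\sqrt{q[W]}-\sqrt{q[W_{\rm i}]}\big|\le\sqrt{q[W_{\rm o}]}$. In particular, if $E_2\le\mu$ then $\kappa/\epsilon^2\to q_0$.*

Equation (13) is what remains of the mechanism of Ref. [2], and its weight is small. On an ellipse with semiaxes $r_\pm$, we have $W_{\rm o}=(r_+^2-r_-^2)\sin2\varpi$. The phase-space measure is $(r_+^2-r_-^2)\,dr_+dr_-$, and $E=(r_+^2+r_-^2)/2-\mu$. For Bose statistics,

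$$A=\frac12\int_{R<r_-<r_+}w\,(r_+^2-r_-^2)^3dr_+dr_-\le\frac{6T^4}{\mu}{\rm Li}_4(e^{-\mu/T}).\tag{14}$$

The inequality follows from $dr_\pm\le d(r_\pm^2)/2R$ on expanding $w$ in powers of $e^{-E/T}$. The fraction $\eta$ is also small for $T\ll\mu$, since outer orbits have $e>\mu$.

For $E\ll\mu$, Eqs. (9) and (10) give $J\simeq\sqrt2E$ and $b\simeq1/(\sqrt2E)$. Restoring units, the plateau value $\kappa=\epsilon^2q_0$ of a Bose gas at $k_BT\ll\mu$ is

$$\boxed{\ \kappa=6\sqrt2\,\pi\zeta(3)\,\epsilon^2\hbar\left(\frac{k_BT}{\hbar\omega}\right)^3\ }\tag{15}$$

It depends on neither the atom number nor the scattering length. The relative weight of the outer orbits is $A/q_0\simeq0.19\,(T/\mu)e^{-\mu/T}$.

The moment of inertia is $I=\int w\,e\,r^2\,du\,de$. At low $T$ it is dominated by $r^2\simeq2\mu$. At fixed $e$, we have $|du|=(E/e)\,dE$ inside and $|du|=dE$ outside. Hence $I\simeq3\mu\int wE^2dE=\pi^2\mu T^2$, and the spin-down rate is

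$$\frac\kappa I=\frac{6\sqrt2\,\zeta(3)}{\pi}\,\epsilon^2\omega\frac{k_BT}{\mu}\approx3.25\,\epsilon^2\omega\frac{k_BT}{\mu}.\tag{16}$$

### C. Independence of the collision mechanism

We prove Result 1 in four steps.

**Step 1: a resolvent bound.** We first show that on $\mathcal H_2$

$$\|\phi\|\le M_0\big(\|(1-\Pi)\phi\|+\|\mathcal S\phi\|\big),\tag{17}$$

an estimate of the kind used in hypocoercivity [15]. If it fails, there are normalized $\phi_n$ with $(1-\Pi)\phi_n\to0$ and $\mathcal S\phi_n\to0$.

Consider the invariant set $E\le E_3$, $\delta\le\ell\le\ell_c-\delta$. There all the $\omega_j$ are bounded away from zero, so $\phi_n\to0$ on it, and hence so does $\Pi\phi_n$. Take any closed spatial annulus that avoids the center and the outer edge of the band. For large $E_3$ and small $\delta$, the set contains an open set of momenta over every point of the annulus. On the four-dimensional range of $\Pi$, the norm over those momenta is equivalent to the full norm, uniformly by compactness. Thus $\phi_n\to0$ over every such annulus.

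Functions in the range of $\Pi$ have Gaussian momentum tails, uniformly in $\mathbf r$. The norm of $\phi_n$ on $p>p_0$ is therefore asymptotically at most some $\eta_1(p_0)$, which tends to zero as $p_0\to\infty$.

Finally, $\|e^{t\mathcal S}\phi_n-\phi_n\|\le|t|\,\|\mathcal S\phi_n\|\to0$. So $\phi_n$ has asymptotically the same norm on any set as on its image under the flow. The remaining regions, with $p\le p_0$, are mapped as follows.

- A small central disk moves into an annulus in a short time, because the speed at the center is at least $\sqrt\mu$.
- If $E_2=\infty$, the region of sufficiently large $r$ moves into $p>p_0$ after harmonic motion for a time $\pi/4$.
- If $E_2<\infty$, a thin outer rim falls into an annulus.

Hence $1=\|\phi_n\|\le2\eta_1(p_0)+o(1)$, a contradiction. This proves Eq. (17).

If $\mathcal L\phi=F$, then

$$c\nu\|(1-\Pi)\phi\|^2\le\|F\|\|\phi\|,\qquad\|\mathcal S\phi\|\le\|F\|+\nu\|C\|\|\phi\|.$$

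Insert these in Eq. (17), and repeat the argument for the adjoint. For small $\nu$ this shows that $\mathcal L$ is invertible, with

$$\|\mathcal L^{-1}\|\le M/\nu.\tag{18}$$

**Step 2: a single relaxation rate.** Define

$$\tilde q[F]=\nu\|(\nu+\mathcal S)^{-1}F\|^2=\int w\,\frac{t_r}{2\pi}\,dE\,dL\sum_j\overline{|F_j|^2}\,\frac{\nu}{\nu^2+\omega_j^2},\tag{19}$$

where the bar denotes the average over the angle variables. Take $F=W_{\rm i}$. The outer orbits, and the inner harmonics with $j\neq0,-1$, contribute $O(\nu)$.

Fix $E$ and consider the two remaining harmonics. The frequency $\omega_0$ is bounded away from zero, by Eq. (7) and because $\Phi\to\pi$ as $\ell\to0$. Near $\ell_c$, Eq. (7) shows that $|\omega_{-1}|<\delta$ only on a set of length $O(\delta^2)$, which contributes nothing in the limit. Near $L=0$ the Lorentzian tends to a delta function. By Eq. (11), the integral over $L$ tends to

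$$\frac{J'}2\cdot\frac{2J^2}{J'^2}\cdot\frac{\pi J'}{2b}=\frac{\pi J^2}{2b}.$$

Equation (7) also bounds the length of the set where $\min_j|\omega_j|<\delta$ by $\delta$ times a polynomial in $E$. Since $|W|\le4E$, dominated convergence applies to the energy integral. Thus $\tilde q[W_{\rm i}]\to q_0$.

**Step 3: general collisions.** Let $F$ be $W_{-1}$ restricted to $E\le E_3$ and $\ell\le\ell_1$, where $\ell_1<\ell_c(E_1)$. Let $\bar\sigma(E,L)$ be the orbit average of $\sigma$. Since $t_r$ is bounded, the equation $\mathcal Sh=\sigma-\bar\sigma$ has a bounded, rotationally invariant solution. Put

$$\psi=e^{-\nu h}(\mathcal S+\nu\bar\sigma)^{-1}F.$$

Then $(\mathcal S+\nu\sigma)\psi=e^{-\nu h}F$, and $|\psi|\le{\rm const}/(\nu+\ell)$.

At fixed $\mathbf r\ne0$, we have $\ell=r|p_\perp|$. So $\sqrt\nu\,\psi$ has squared momentum norm at most ${\rm const}/r$, and it tends to zero for almost every $\mathbf p$. It therefore tends weakly to zero, and the compact operator $K$ sends it strongly to zero. Since $1/r$ is integrable over the support, $\|K\psi\|=o(\nu^{-1/2})$. Consequently

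$$\|F-\mathcal L\psi\|=\|(1-e^{-\nu h})F+\nu K\psi\|=o(\nu^{1/2}).$$

By Eq. (18), $\sqrt\nu\,\|\mathcal L^{-1}F-\psi\|\to0$, and so

$$q[F]=\nu\langle\psi,\sigma\psi\rangle+o(1).$$

Up to $o(1)$, the right side is Eq. (19) with $\nu$ replaced by $\nu\bar\sigma$. The weight of a Lorentzian does not depend on its width, and $\bar\sigma$ is continuous at $L=0$. Thus $q[F]$ tends to the part of $q_0$ with $E\le E_3$.

For the remainder $X=W_{\rm i}-F$, put $\psi_X=(\nu+\mathcal S)^{-1}X$. Then

$$\mathcal L^{-1}X=\psi_X+\nu\mathcal L^{-1}(1-C)\psi_X,$$

so Eq. (18) gives $q[X]\le{\rm const}\times\tilde q[X]$, with a constant independent of $E_3$. By Step 2, $\tilde q[X]$ tends to the part of $q_0$ with $E>E_3$. Letting $E_3\to E_2$ and using the triangle inequality proves Eq. (12).

**Step 4: the outer orbits.** The functions $\psi_\nu=\nu\mathcal L^{-1}W_{\rm o}$ are bounded, by Eq. (18). They satisfy $\mathcal S\psi_\nu\to0$ and $PC\psi_\nu=W_{\rm o}$. Every weak limit therefore lies in the range of $P$ and solves $PCP\psi=W_{\rm o}$. On that range $PCP$ is invertible by Eq. (17), and $PCP\ge c(1-\eta)$. This proves Eq. (13), with $A_C=\langle W_{\rm o},(PCP)^{-1}W_{\rm o}\rangle$.

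The last inequality of Result 1 is the triangle inequality, and $W_{\rm o}=0$ when $E_2\le\mu$. ∎

## IV. DEPENDENCE ON TRAP ANISOTROPY

Consider a vortex at radius $r_{\rm v}$ in a condensate of $N$ atoms. To logarithmic accuracy, its angular momentum and precession frequency are [16]

$$L_c=N(1-r_{\rm v}^2/R^2)^2,\qquad\Omega_c=\frac{\Omega_0}{1-r_{\rm v}^2/R^2},$$

where $\Omega_0$ is the precession frequency at the center. Thus $L_c=B/\Omega_c^2$, with $B=N\Omega_0^2$. At constant temperature, the single-vortex counterpart of the model of Ref. [4] is

$$\dot L_c=-D(\Omega_c-\Omega_{\rm th}),\qquad I\dot\Omega_{\rm th}=D(\Omega_c-\Omega_{\rm th})-\kappa\Omega_{\rm th}.\tag{20}$$

We allow the mutual-friction coefficient $D(\Omega_c)$ to be any positive continuous function.

The vortex starts off axis, with $\Omega_c=\Omega_{\rm th}=\Omega_{\rm i}$. It is lost at the time $\tau$ when $\Omega_c$ reaches an edge value $\Omega_{\rm e}$. In a cloud at rest [1] its lifetime would be

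$$\tau_s=\int_{\Omega_{\rm i}}^{\Omega_{\rm e}}\frac{2B\,d\Omega_c}{D\,\Omega_c^4}.$$

### A. Weak damping

Define $\lambda=2L_c(0)/(I\Omega_{\rm i})$ and $\Omega_*=(2B/I)^{1/3}=\lambda^{1/3}\Omega_{\rm i}$. The corotating angular momentum $B/\Omega_c^2+I\Omega_c$ has its minimum at $\Omega_*$. There the cloud carries twice the angular momentum of the condensate. We assume $\Omega_{\rm i}<\Omega_*<\Omega_{\rm e}$.

**Result 2.** *For every $\kappa>0$ and every friction law $D$,*

$$\frac{I}{3\kappa}(\lambda-1-\ln\lambda)\le\tau-\tau_s\le\frac I\kappa\left(1+\frac\lambda2\right).\tag{21}$$

*As $\kappa\to0$,*

$$\boxed{\ \tau=\frac{I}{3\kappa}(\lambda-1-\ln\lambda)+O(\kappa^{-1/3})\ }\tag{22}$$

*Proof.* Let $\Delta=\Omega_c-\Omega_{\rm th}$. Both $\Delta$ and $\Omega_{\rm th}$ increase whenever they vanish, so they are positive for $t>0$. Hence $\dot\Omega_c=D\Omega_c^3\Delta/2B>0$.

The total angular momentum obeys $\dot L_{\rm tot}=-\kappa\Omega_{\rm th}$. Integrating $1=\Delta/\Omega_c+\Omega_{\rm th}/\Omega_c$ over time gives

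$$\tau=\tau_s+\frac1\kappa\int\frac{-dL_{\rm tot}}{\Omega_c}.\tag{23}$$

The integral is at most $L_{\rm tot}(0)/\Omega_{\rm i}=I(1+\lambda/2)$, which gives the upper bound.

For the lower bound, stop the integral at $\Omega_*$ and insert $L_{\rm tot}=B/\Omega_c^2+I\Omega_c-I\Delta$. An integration by parts gives

$$\frac I3(\lambda-1-\ln\lambda)+I\left[\frac{\Delta(\Omega_*)}{\Omega_*}+\int_{\Omega_{\rm i}}^{\Omega_*}\frac{\Delta\,d\Omega_c}{\Omega_c^2}\right].\tag{24}$$

The bracket is positive, which proves Eq. (21).

To prove Eq. (22), use

$$\frac{d\Delta}{d\Omega_c}=1-\frac{\Omega_*^3}{\Omega_c^3}+\frac{\kappa g}{\Delta},\qquad g=\frac{\Omega_*^3\Omega_{\rm th}}{D\Omega_c^3}.\tag{25}$$

Here $g\le g_+$ always, and $g\ge g_->0$ when $\Delta\le\Omega_{\rm i}/2$, with constants independent of $\kappa$. Let $z=|\Omega_c-\Omega_*|$.

Below $\Omega_*$, compare $\Delta$ with $\bar\Delta=k\kappa/(z+\kappa^{1/3})$, where $k>\max(2g_+\Omega_*,\sqrt{8g_+})$. At a point of contact, the slope of $\Delta$ is at most

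$$-z/\Omega_*+g_+(z+\kappa^{1/3})/k.$$

For $z\ge\kappa^{1/3}$ this is negative. For $z\le\kappa^{1/3}$ it is less than $k\kappa^{1/3}/4$. In both cases it is less than the slope of $\bar\Delta$, so $\Delta\le\bar\Delta$ throughout. The bracket in Eq. (24) is therefore $O(\kappa^{2/3})$.

Above $\Omega_*$, Eq. (25) gives both $\Delta\ge{\rm const}\times z^2$ and $\Delta\ge\min(\Omega_{\rm i}/2,\sqrt{2g_-\kappa z})$. The remaining time is at most ${\rm const}\times\int dz/\Delta$. Splitting this integral at $z=\kappa^{1/3}$ shows that it is $O(\kappa^{-1/3})$. ∎

The arrest thus has a slow stage of duration $\propto\epsilon^{-2}$, followed by an expulsion lasting $O(\epsilon^{-2/3})$. The exponent is the usual one for slow passage through a fold [17]. During the slow stage, balancing the right side of Eq. (25) gives the leading-order lag

$$\Delta\simeq\frac{\kappa\Omega_c}{D\,(1-\Omega_c^3/\Omega_*^3)}.$$

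This provides an account of the intermediate cloud rotation and its abrupt end, both seen in Ref. [5].

For a nearly central vortex with $\lambda\gg1$, Eqs. (15) and (22) give

$$\tau\simeq\frac{N}{9\sqrt2\,\pi\zeta(3)\,\epsilon^2\Omega_0}\left(\frac{\hbar\omega}{k_BT}\right)^3.\tag{26}$$

Collisions and mutual friction are both necessary for the decay, but neither coefficient appears in this lifetime.

### B. Strong damping

Equation (21) shows that $\tau\to\tau_s$ when $\kappa$ is large. At larger $\epsilon$, however, $\kappa$ itself ceases to be quadratic, because the deformation traps the resonant orbits. We treat this by a boundary-layer argument, leaving aside the outer orbits.

By Eqs. (3) and (11), nearly radial orbits obey

$$\dot L=-2\epsilon(J/J')\sin2\varpi,\qquad\dot\varpi=-bL/J'.$$

This is a pendulum with $\omega_b^2=4\epsilon bJ/J'^2$, which equals $2\epsilon$ for phonons. The expansion of Sec. II B therefore requires $\sqrt\epsilon\ll\nu$.

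In the opposite limit, $\phi$ is constant along the pendulum orbits. Then $\chi=\Omega_{\rm th}(\bar L-L)$, where $\bar L$ is the pendulum average. As in Step 3, only the loss term acts on the thin resonant layer. The dissipation $\kappa\Omega_{\rm th}^2=\nu\langle\chi,\sigma\chi\rangle$ gives

$$\kappa\simeq\frac{c_*}{2}\,\nu\,\epsilon^{3/2}\int w\,\bar\sigma\,J'\,(J/b)^{3/2}\,dE.\tag{27}$$

Here $c_*=\int(v-\bar v)^2\,dv\,d\vartheta/2\pi$ is a finite number, defined by the pendulum $v^2/2-\cos\vartheta$. We thus predict a crossover of the spin-down time from $\epsilon^{-2}$ to $\epsilon^{-3/2}$ near $\epsilon\sim\nu^2$. In a Boltzmann gas the time saturates instead [2].

### C. Decay times

We estimate that the plateau $\kappa=\epsilon^2q_0$ applies for

$$\max\big(\sqrt\epsilon,\ 1/T,\ A/q_0\big)\ll\nu\ll\min(1,\ T/\mu).$$

The three lower limits exclude orbit trapping, discreteness of the levels, and dominance of the outer orbits. The upper limit keeps the nonresonant orbits unimportant.

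The simulations of Ref. [5] have $\mu\approx12$, $T\approx14$ and a dimensionless coupling $U_{\rm 2D}\approx0.03$. This suggests $\nu\sim U_{\rm 2D}\mu\sim0.4$, so their weaker anisotropies lie marginally in this window. We approximate their oscillator-basis cutoff of 30 by $E_2=30-\mu=18$.

With $n=T/E$, Eq. (12) gives $q_0\approx1.2\times10^4$, whereas $A<4$. Their cloud initially holds about a quarter of the angular momentum, at $\Omega_{\rm th}\approx0.23$. This gives $I\approx1.4\times10^4$ and $\lambda\approx6$. With no fitted parameter, the decay time $I/\kappa$ is then about $0.19/\epsilon^2$ trap cycles.

| $\epsilon$ | Predicted $I/\kappa$ | Initial cloud decay reported in Ref. [5] |
|---|---|---|
| 0.025 | 300 cycles | a few hundred cycles |
| 0.005 | 7500 cycles | about $10^4$ cycles |

At $\epsilon=0.005$, Eq. (21) places $\tau-\tau_s$ between $0.8\times10^4$ and $3\times10^4$ cycles. The simulated lifetime, about $3.3\times10^4$ cycles, is at the upper end of this range. Given the different cutoff and the heating in the simulations, these comparisons test only orders of magnitude.

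## V. SUMMARY AND CONCLUSIONS

We have derived the cloud-trap friction of a Bose-condensed gas, for which earlier treatments had a fitted exponent or a coefficient borrowed from the Boltzmann gas. The condensate makes the quasiparticle orbits through it precess, leaving only the radial ones in resonance. Their torque is given by Eqs. (9), (10) and (12), for any collision operator in the class considered. The exponent $-2$ therefore does not by itself identify the Boltzmann-gas mechanism. The two mechanisms can be distinguished by varying the collision rate, on which Eq. (15) does not depend.

For a single vortex we obtained bounds on the lifetime at every friction strength, and its exact weak-anisotropy asymptote.

These results concern the semiclassical kinetic model, with relaxation rates bounded above and below. They are not theorems about the projected Gross-Pitaevskii equation. For a gas with no upper cutoff the plateau is an intermediate regime, since the small outer-orbit term eventually dominates as $\nu\to0$, and we have only estimated its width. Including heating, and treating three-dimensional traps with chaotic orbits, remain open.
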